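\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon_n}
\newcommand{\vt}{\vartheta_n}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R_n}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Modularity of the hyperbolic random geometric graph]
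{Sharp asymptotics and a stable--Fr\'echet limit for the modularity of the hyperbolic random geometric graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 05C80, 60D05. Secondary 60F05, 60G52, 60G70.}
\keywords{hyperbolic random geometric graph, modularity, community detection, stable limit theorem, extreme value theory}

\begin{abstract}
The modularity $q^*$ of the hyperbolic random geometric graph is known to tend to one. We determine its rate of convergence and its limit law in the whole range $1/2<\al<1$, where the degrees have finite mean and infinite variance. We show that $1-q^*$ is asymptotic to an explicit multiple of $n^{-1}(n\log n)^{1/(2\al)}$, and we find the size of a typical community in an optimal partition. The fluctuations of $q^*$ have order $n^{-2(2\al-1)/(2\al+1)}$ and are asymptotically stable with index $\al+1/2$. They are caused by a few hubs, each of which gathers a community that is polynomially larger than its own degree. The volumes of the largest communities converge jointly with $q^*$ to the points of a Poisson process, and the largest has a Fr\'echet limit with index $2\al+1$.
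\end{abstract}

\maketitle

\section{Introduction}

The hyperbolic random geometric graph of Krioukov et al.\ \cite{KPKVB} accounts for several features of real networks through a single geometric rule. Rigorous results cover its power-law degrees and clustering \cite{GPP}, its giant component \cite{BFM,FM}, its diameter \cite{MS}, and its small cuts \cite{BKL,KM}. This paper concerns another such feature, the division of the network into communities.

Fix $\al\in(1/2,1)$ and $\nu>0$, and put $R_n:=2\log(n/\nu)$. The vertices of $\mathsf{HG}(R_n;\al)$ form a Poisson process, with $n$ points on average, in a hyperbolic disk of radius $R_n$. The angle of a point is uniform, and its distance from the boundary has density
\begin{equation}\label{e:density}
\bar\rho_{n,\al}(t)=\frac{\al\sinh(\al(R_n-t))}{\cosh(\al R_n)-1},\qquad 0\le t\le R_n.
\end{equation}
Two vertices are adjacent if their hyperbolic distance is at most $R_n$. Near a typical vertex $o$, the graph resembles the following infinite graph $\mathcal H$, introduced in \cite{FM}. Give the points of a unit-rate Poisson process on $\R$ independent weights distributed as $\zeta$, where $\P(\zeta>w)=w^{-2\al}$ for $w\ge1$, and join $(x,w)$ to $(x',w')$ if $|x-x'|\le(\nu/\pi)ww'$. Two constants of $\mathcal H$ enter our results:
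\[
\bar d:=\E[\deg o]=\frac{8\nu\al^2}{\pi(2\al-1)^2},\qquad
\theta:=\bar d^{\,-1}\,\E\big[\deg o;\ \text{the component of $o$ is infinite}\big].
\]
The constant $\theta$ is positive because $\mathcal H$ percolates \cite{FM}. It is the limiting fraction of edges in the giant component.

The standard measure of community structure is the modularity of Newman and Girvan \cite{NG}. In a graph with $m$ edges, let $\vol(A)$ be the sum of the degrees in a vertex set $A$, and put $s(A):=\vol(A)/(2m)$. For a partition $\cA$ of the vertices, let $\cut(\cA)$ count the edges joining different parts. Then
\begin{equation}\label{e:mod}
q(\cA):=1-\frac{\cut(\cA)}{m}-\sum_{A\in\cA}s(A)^2,\qquad q^*:=\max_{\cA}q(\cA).
\end{equation}
A maximizing partition is called \emph{optimal}, and its parts are the communities. Computing $q^*$ is NP-hard \cite{Brandes}, and the sizes of the communities depend on the size of the whole network \cite{FB}. The value of $q^*$ has been estimated for Erd\H{o}s--R\'enyi graphs \cite{McS}, preferential attachment graphs \cite{MRSS}, and other models; see the survey \cite{McSsurvey}. For Euclidean random geometric graphs, Davis and Sethuraman \cite{DS} related modularity clustering to an isoperimetric problem.

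For the hyperbolic model, the closest earlier work is that of Chellig, Fountoulakis and Skerman \cite{CFS}. By partitioning the disk into sectors, they proved that $q^*\to1$ in probability when $\al>1/2$. This leaves open how fast $q^*$ approaches one, how it fluctuates, and what the communities look like. To our knowledge, not even the order of $1-q^*$ has been determined. We answer these three questions for all $\al\in(1/2,1)$ and $\nu>0$.

Our approach to the fluctuations comes from Hirsch, Owada and Tong \cite{HOT}. They proved joint stable and Fr\'echet limit theorems for star and clique counts, after Fountoulakis and Yukich \cite{FY} had found that the central limit theorem can fail for $\al<1$. The idea of \cite{HOT} is that the contribution of a hub may be replaced by a deterministic function of its radial coordinate. The Poisson convergence of these coordinates then governs sums and maxima together. Modularity is not a sum of vertex scores, so we must first work out what a hub contributes. Consider a hub whose degree has order $w$ and whose community occupies an arc of length $z$, where the whole boundary has length $n$. The hub sends about $w^{2\al}z^{1-2\al}$ edges out of the arc, while the last term of \eqref{e:mod} charges the equivalent of about $z^2/n$ edges. Balancing the two gives a cost proportional to $w^{4\al/(2\al+1)}$. This cost has tail index $\al+1/2$, which is the index of our stable limit.

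Section \ref{sec:first} finds the asymptotic value of $1-q^*$ and the volume of a typical community. Section \ref{sec:fluct} proves the joint limit theorem for $q^*$ and the largest communities. The geometric estimates and the proofs of two technical lemmas are in the Appendix.

The main difficulty is to bound all partitions at once, including those that ignore the geometry. We show that a partition with few cut edges is nearly constant on short arcs. The proof uses random paths, in the manner of the multicommodity flow method \cite{Sinclair}, which Kiwi and Mitsche \cite{KM} applied to this graph. The paths run through a hierarchy of cells like the one in \cite{FM,MS}. We do not treat $\al\notin(1/2,1)$, higher dimensions, or the model with a fixed number of vertices.

We use the following notation. Put $\be:=2\al\in(1,2)$ and $\la:=\nu/\pi$, and
\[
a:=n^{1/\be},\qquad \ell:=n^{2/(1+\be)},\qquad \psi:=\ell^2/n=n\ell^{1-\be}.
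\]
In the list $n^{2-\be},\psi,a,\ell,n$, each term is smaller than the next by a positive power of $n$. Let $j_0:=\lceil\sqrt{\log n}\,\rceil$ and $W:=2^{j_0}=n^{o(1)}$. Positive constants are denoted by $c,C$. The symbol $\La$ stands for a fixed power of $\log n$, and $\ep$ for a deterministic non-negative sequence that is $O((\log n)^{-K})$ for every $K$. All of these may change from line to line. Thus $\La\ep$, $W^{-c}$ and $n^{-c}$ are all of the form $\ep$. We write whp for ``with probability tending to one'' and always take $n$ large.

\section{Modularity and typical communities}\label{sec:first}

Define
\[
s_n:=\frac{\nu\theta}{\pi n}\Big(\frac{n\log n}{\al\theta^2\bar d}\Big)^{1/(2\al)}.
\]

\begin{theorem}\label{t:first}
Let $1/2<\al<1$ and $\nu>0$.

$(i)$ As $n\to\infty$, the modularity of $\mathsf{HG}(R_n;\al)$ satisfies
\[
\frac{1-q^*}{s_n}\ \stackrel{\P}{\to}\ \frac{2\al\theta}{2\al-1}.
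\]

$(ii)$ Let $\delta>0$. Whp, in every optimal partition, the parts $A$ with $|s(A)/s_n-1|\le\delta$ contain at least a fraction $1-\delta$ of the volume of the giant component.
\end{theorem}

\begin{remark}
The logarithm appears because many scales of vertex weights contribute equally to the cut. Only weights up to $n^{1/\be^2+o(1)}$ count, although the largest weight has order $n^{1/\be}$. The heavier vertices can be enclosed in larger communities at negligible total cost, and the constant in $(i)$ reflects this.
\end{remark}

We first express the problem as the minimization of a monotone cost and state two lemmas. Lemma \ref{l:remove} builds good partitions, and Lemma \ref{l:coarse} constrains all good partitions. They give the upper and lower bounds in Section \ref{sec:proof1}, and both are used again in Section \ref{sec:fluct}.

\subsection{The cost of a partition}

To a vertex $u$ with angle $\phi$ and distance $t$ from the boundary, assign the \emph{position} $x_u:=n\phi/(2\pi)$ on a circle of length $n$ and the \emph{weight} $w_u:=e^{t/2}$. Distances and edge lengths are measured along this circle, and we identify an arc with the set of vertices positioned in it. Whp no weight exceeds $a\log n$. We discard any vertices above this weight and call the resulting graph $G$. Let $G_{\le s}$ be the subgraph induced by the weights at most $s$.

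We need the following objects from the Appendix. \emph{Layer} $j$ consists of the vertices with weight in $[2^j,2^{j+1})$. The \emph{cells of level} $j$ divide the circle into equal arcs of length $y_j\asymp4^j$. Each vertex has a local score $\xi(u)\le\deg u$, which is essentially its degree if $u$ is in the giant component, and zero otherwise. The mean score per unit length is $\vt$, and $\vt\to\theta\bar d$. Finally, $\cR$ is a regularity event whose complement has probability $O(n^{-K})$ for every $K$.

Let $m$ be the number of edges of $G$, and put $M:=\E m\sim\bar dn/2$. For a partition $\cA$ of an induced subgraph $G'$ of $G$, define
\[
\cost_{G'}(\cA):=\cut_{G'}(\cA)+\frac1{4M}\sum_{A\in\cA}\vol_{G'}(A)^2,\qquad
\Phi(G'):=\min_\cA\cost_{G'}(\cA).
\]
We call the second term the \emph{tax}, and we omit the subscript when $G'=G$. Deleting vertices cannot increase $\Phi$. A part of volume $\vt z$ pays tax $\kappa_nz^2/n$, where
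\[
\kappa_n:=n\vt^2/(4M)\to\kappa:=\theta^2\bar d/2.
\]
A point of weight $w$ added to $G$ has a Poisson degree with mean at most $Cw$. The Poincar\'e inequality for Poisson processes \cite[Theorem 18.7]{LP} therefore gives $\Var m\le Cn(a\log n)^{2-\be}\le\La a^2$. Consequently, whp all partitions of $G$ satisfy
\begin{equation}\label{e:transfer}
M\big(1-q(\cA)\big)=\big(1+O(\La a/n)\big)\cost(\cA).
\end{equation}

For an arc $B$ of length $r\ge1$, put
\[
S(B,G'):=r+\sum_{u\in G'}w_u^\be\min\big\{1,(r/\dist(x_u,B))^\be\big\}.
\]
Sum \eqref{e:sums} over dyadic distances from $B$. This shows that on $\cR$,
\begin{equation}\label{e:Sbound}
S(B,G_{\le s})\le\La(r+s^\be).
\end{equation}

\begin{lemma}\label{l:remove}
On $\cR$ the following holds. Let $G'$ be an induced subgraph of $G$, let $B$ be an arc of length $r\in[1,n/10]$, and let $U$ be a set of vertices in $B$. If $S\ge S(B,G')$ and $S^{1/\be}\le\rho\le r$, then
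\[
0\le\Phi(G')-\Phi(G'-U)\le\La\big(S\rho^{1-\be}+r\rho/n\big).
\]
\end{lemma}

\begin{lemma}\label{l:coarse}
On $\cR$ the following holds. Let $y=y_J\in[n/\ell,a]$, let $B$ be a union of cells of level $J$, and let $\cA$ be a partition of $G$. Let $T$ be the number of cut edges with both endpoints within distance $2W^3$ of $B$. Then each level-$J$ cell $I\subset B$ can be given a label $\chi(I)\in\cA$ with the properties below. Here a vertex in $I$ is called \emph{misplaced} if it does not belong to $\chi(I)$.

$(i)$ The misplaced vertices have total score at most $\La y^{\be-1}T$.

$(ii)$ If $i\ge j_0$ and $2^{i\be}\le y$, then at most $\La2^{-i\be}y^{\be-1}T$ vertices of layer $i$ are misplaced.
\end{lemma}

These lemmas are proved in Sections \ref{sec:premove} and \ref{sec:pcoarse}.

\subsection{Proof of Theorem \ref{t:first}}\label{sec:proof1}

Set
\[
z_0:=\la\Big(\frac{n\log n}{\be\kappa}\Big)^{1/\be},\qquad g(t):=\frac{t^{1-\be}}{\be-1}+t.
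\]
Then $s_n=\theta z_0/n$, and $g$ has its unique minimum $\be/(\be-1)$ at $t=1$. By \eqref{e:transfer}, part $(i)$ is equivalent to
\begin{equation}\label{e:goal}
\Phi(G)/z_0\stackrel{\P}{\to}\kappa g(1).
\end{equation}
We work on $\cR$, and we use repeatedly that $a=o(z_0)$ and $z_0=o(a\log n)$.

\medskip\noindent\underline{\emph{Lower bound}}.
Let $\cA$ be a partition. We may assume that $\cut(\cA)\le a\log n$. Apply Lemma \ref{l:coarse} to the whole circle with $y\asymp a/W$. Let $Z_A$ be the union of the cells labelled $A$, let $z_A$ be its length, and let $b_A$ be the total score of its misplaced vertices. By \eqref{e:R2} and Lemma \ref{l:coarse} $(i)$,
\begin{equation}\label{e:volA}
\sum_{u\in A}\xi(u)\ge(\vt-\ep)z_A-b_A,\qquad \sum_Ab_A\le\La y^{\be-1}a\le\ep n.
\end{equation}
Put $z^+:=a\log^2n$, and use $\vol(A)^2\ge2t\vol(A)-t^2$ with $t=\vt\min(z_A,z^+)$. This gives
\begin{equation}\label{e:taxlow}
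\frac1{4M}\sum_A\vol(A)^2\ge(1-o(1))\,\kappa\sum_A\frac{z_A}n\min(z_A,z^+)-\ep a.
\end{equation}

To bound the cut, put $w_+:=(y/W)^{1/\be}=a^{1/\be-o(1)}$. Take two distinct cells whose centres are at distance $x\le2z^+$. Call a pair of vertices, one from each cell, \emph{counted} if both weights are at most $w_+$ and
\[
\la ww'\ge(1+1/\log n)\max(x,a).
\]
Counted pairs are edges by Lemma \ref{l:coord}. Divide the weights up to $w_+$ into bins of ratio $1+1/\log n$. The expected number of vertices in each bin of each cell is at least $cW/\log n$, so by \eqref{e:R1} the actual number is within a factor $1\pm\ep$ of its mean. By \eqref{e:product}, the two cells therefore have at least $(1-o(1))y^2k(x)$ counted pairs, where
\[
k(x):=\frac{(2-\be)\la^\be\log n}{\be}\,\max(|x|,a)^{-\be}.
\]

Suppose a counted pair has an endpoint in layer $i$. Then $2^{i+1}\ge a/(\la w_+)$, so that $i\ge j_0$ and $2^{i\be}\ge ca^{\be-1}$. By \eqref{e:deg}, this endpoint belongs to at most $\La2^{i\be}a^{1-\be}$ counted pairs. Lemma \ref{l:coarse} $(ii)$ now shows that at most $\La(y/a)^{\be-1}\cut(\cA)\le\ep a$ counted pairs have a misplaced endpoint. Every other counted pair joining cells with different labels is a cut edge. Writing $\bar k(x):=k(x)\one\{|x|\le z^+\}$, we obtain
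\[
\cut(\cA)\ge\frac{1-o(1)}2\sum_A\int_{Z_A}\int_{Z_A^c}\bar k(x-x')\,dx'dx-\ep a.
\]

Open the circle at one point and regard it as an interval in $\R$, with $Z_A^c$ now the complement in $\R$. This changes the sum by at most $C\int|x|\bar k(x)\,dx\le\La a^{2-\be}=o(a)$. The map $x\mapsto|Z_A\cap(-\infty,x]|$ does not increase distances, and it carries Lebesgue measure on $Z_A$ to Lebesgue measure on $[0,z_A]$. Since $\bar k$ is non-increasing in $|x|$, it follows that
\[
\int_{Z_A}\int_{Z_A^c}\bar k\ \ge\ z_A\int_\R\bar k-\int_0^{z_A}\!\!\int_0^{z_A}\bar k(x-x')\,dx'dx=2\int_0^\infty\min(x,z_A)\bar k(x)\,dx.
\]
Combining these estimates with \eqref{e:taxlow},
\begin{equation}\label{e:lower}
\cost(\cA)\ge(1-o(1))\,\kappa z_0\sum_A\frac{z_A}n\,g_n(z_A/z_0)-o(z_0),
\end{equation}
where
\[
g_n(t):=\frac n{\kappa z_0}\int_0^\infty\min\Big(1,\frac x{tz_0}\Big)\bar k(x)\,dx+\min(t,z^+/z_0).
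\]
We have $\int_0^\infty\min(1,x)x^{-\be}dx=1/((2-\be)(\be-1))$, so $g_n\to g$ locally uniformly on $(0,\infty)$. The first term of $g_n$ is non-increasing and the second is non-decreasing, and $g$ is unbounded at both $0$ and $\infty$. Hence $\inf g_n\to g(1)$. Moreover, for each $\delta>0$ the infimum over $|t-1|\ge\delta$ stays above $g(1)+c_\delta$ for some $c_\delta>0$. Since $\sum_Az_A=n$, we conclude that $\Phi(G)\ge(1-o(1))\kappa z_0g(1)$.

\medskip\noindent\underline{\emph{Upper bound}}.
Put $w_*:=a^{1/\be}W$. Starting from $G_{\le w_*}$, add the remaining vertices in increasing order of weight. For $w\ge w_*$, let $r(w):=(nw^\be)^{1/(1+\be)}$, so that $n^cw\le r(w)\le w^\be$. When a vertex of weight $w$ is added, apply Lemma \ref{l:remove} with $\rho=r=r(w)$ and $S=\La w^\be$, as \eqref{e:Sbound} permits. It shows that $\Phi$ increases by at most $\La r(w)^2/n$. The function $w^{-\be}r(w)^2$ equals $a$ at $w=a^{1/\be}$ and is proportional to $w^{-\be(\be-1)/(\be+1)}$. Summing over layers with \eqref{e:R1},
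\[
\Phi(G)-\Phi(G_{\le w_*})\le\La aW^{-\be(\be-1)/(\be+1)}+\La\psi\le\ep a.
\]

Now divide the circle into equal arcs of length $z\sim z_0$. In $G_{\le w_*}$, take as parts the intersections of the giant component with these arcs, together with all the other components. By Lemma \ref{l:giant}, the tax is at most $(1+o(1))\kappa z_0+\La$. The cut is at most the number $X$ of edges of $G_{\le w_*}$ that join different arcs. By Lemma \ref{l:coord} and \eqref{e:product}, the expected number of edges longer than $\ell$ is at most $\La n\ell^{1-\be}=\La\psi$, and
\begin{align*}
\E X&\le(1+o(1))\,n\be\la^\be\int_0^\infty\min(1,x/z)\,x^{-\be}\log_+(2\la w_*^2/x)\,dx+\La\psi\\
&=(1+o(1))\frac{n\be\la^\be z^{1-\be}\log(w_*^2/z)}{(2-\be)(\be-1)}=(1+o(1))\frac{\kappa z_0}{\be-1}.
\end{align*}
The last step uses $\log(w_*^2/z)\sim(2-\be)\be^{-2}\log n$.

We have shown that $\Phi(G)\le X+(1+o(1))\kappa z_0$ on $\cR$. The lower bound then forces $X\ge(1-o(1))\kappa z_0/(\be-1)$ on $\cR$. As $X$ is non-negative, the estimate for $\E X$ yields $X/z_0\stackrel{\P}{\to}\kappa/(\be-1)$. This proves \eqref{e:goal}.

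\medskip\noindent\underline{\emph{Proof of $(ii)$}}.
Let $\cA$ be optimal, so that whp $\cost(\cA)=(1+o(1))\kappa z_0g(1)$. By \eqref{e:lower}, the parts with $|z_A/z_0-1|\ge\delta/2$ have $\sum z_A=o(n)$. The giant component $\cC$ contains every vertex of positive score and has volume $(\vt+o(1))n$. Hence \eqref{e:volA} gives
\[
\sum_A\big|\vol(A\cap\cC)-\vt z_A\big|=o(n).
\]
A part that meets $\cC$ has no volume outside $\cC$, since otherwise splitting it would increase $q$. Finally, $\vt z_0/(2m)\sim s_n$, and the claim follows.\qed

\section{Fluctuations and the largest communities}\label{sec:fluct}

Let $p:=\al+1/2$, and let $\mathsf m_p$ be the measure on $(0,\infty)$ with $\mathsf m_p((y,\infty))=y^{-p}$. Let $Y_1>Y_2>\cdots$ be the points of a Poisson process with intensity $\mathsf m_p$, and put
\[
S_p:=\lim_{\delta\downarrow0}\Big(\sum_iY_i\one\{Y_i>\delta\}-\int_\delta^\infty y\,\mathsf m_p(dy)\Big).
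\]
This is a zero-mean $p$-stable variable, with $\E e^{ivS_p}=\exp\int(e^{ivy}-1-ivy)\,\mathsf m_p(dy)$; see \cite[Section 5.5]{Resnick}. The scaling constants are
\[
\sigma_n:=\Big(\frac{(2\nu/\pi)^{2\al}}{\bar d}\Big(\frac\theta n\Big)^{2\al-1}\Big)^{1/(2\al+1)}.
\]

\begin{theorem}\label{t:fluct}
Let $1/2<\al<1$ and $\nu>0$. Choose any optimal partition of $\mathsf{HG}(R_n;\al)$, and list its parts $A_1,A_2,\dots$ by decreasing volume. There are constants $q_n$ such that, as $n\to\infty$,
\[
\Big(\frac{2\al-1}{2\al+1}\cdot\frac{q_n-q^*}{\sigma_n^2},\ \Big(\frac{s(A_i)}{\sigma_n}\Big)_{i\ge1}\Big)\ \Rightarrow\ \big(S_p,\ (Y_i^{1/2})_{i\ge1}\big)
\]
in the product topology. In particular,
\[
\P\big(s(A_1)\le y\sigma_n\big)\to\exp\big(-y^{-(2\al+1)}\big),\qquad y>0.
\]
For each fixed $i$, whp $A_i$ contains the $i$th closest vertex to the centre of the disk.
\end{theorem}

\begin{remark}
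The largest community has volume of order $n^{2/(2\al+1)}$. The largest degree and the volume of a typical community are both $n^{1/(2\al)+o(1)}$, which is polynomially smaller. The centring $q_n$ is defined in \eqref{e:qn}. Theorem \ref{t:first} gives the leading term of $1-q_n$; we do not obtain its further terms.
\end{remark}

Put $h:=a(\log n)^{-D}$, where $D$ is a large constant. Call a vertex a \emph{hub} if its weight exceeds $h$, and let $G_0:=G_{\le h}$. Section \ref{sec:moments} shows that $\Phi(G_0)$ is concentrated. Section \ref{sec:hubs} shows that each hub adds a deterministic function of its weight to $\Phi$. The theorem then follows from point process convergence in Section \ref{sec:proof2}.

\subsection{Moments}\label{sec:moments}

In this subsection the powers $\La$ do not depend on $D$.

\begin{proposition}\label{p:bulk}
If $D$ is large enough, the following hold.

$(i)$ $\Var\Phi(G_0)=o(\psi^2)$.

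$(ii)$ On $\cR$, uniformly over induced subgraphs $G'$ of $G_0$ and partitions $\cA$ of $G'$,
\[
\max_{A\in\cA}\vol_{G'}(A)^2\le32M\big(\cost_{G'}(\cA)-\Phi(G')\big)+o(\ell^2).
\]
\end{proposition}

\begin{proof}
$(i)$ Divide the circle into $\lfloor n/\ell\rfloor$ arcs $B$ of equal length $r$. Their vertex sets are independent, so the Efron--Stein inequality \cite[Theorem 3.1]{BLM} gives
\[
\Var\Phi(G_0)\le\E\sum_B\big(\Phi(G_0)-\Phi(G_0-B)\big)^2.
\]
The complement of $\cR$ contributes $o(1)$, because $\Phi$ is bounded by a power of the number of vertices. On $\cR$, write $S_B:=S(B,G_0)$. By \eqref{e:Sbound} and \eqref{e:sums},
\[
\max_BS_B\le\La h^\be\le n,\qquad\sum_BS_B\le n+C\sum_{u\in G_0}w_u^\be\le\La n.
\]
Since $r^{1+\be}\ge n^2$, we may apply Lemma \ref{l:remove} with $\rho=(S_Bn/r)^{1/\be}\le r$. It gives
\[
\Phi(G_0)-\Phi(G_0-B)\le\La(\ell/n)^{1-1/\be}S_B^{1/\be}=\La(\psi/a)S_B^{1/\be}.
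\]
The sum of squares is thus at most
\[
\La(\psi/a)^2\big(\max_BS_B\big)^{2/\be-1}\sum_BS_B\le\La\psi^2(h/a)^{2-\be},
\]
which is $o(\psi^2)$ for large $D$.

$(ii)$ Let $r:=\ell h/a$. By \eqref{e:deg} and \eqref{e:sums}, every arc of length $r$ has $G'$-volume at most some $v_0\le\La r$. For large $D$ we have $v_0=o(\ell)$, so we need only consider a part $A$ with $\vol_{G'}(A)\ge20v_0$. Choose two points of the circle that bisect its volume up to an error $v_0$, and shift each by a uniform amount in $[0,r]$. Split $A$ at the shifted points. Each side has at least a quarter of the volume, so the tax decreases by at least $\vol_{G'}(A)^2/(32M)$.

A newly cut edge passes over one of the two points. Consider one of them, and let $\rho_u$ be the larger of $r$ and the distance from $u$ to the range of that point. An edge $e$ with heavier endpoint $u$ passes over the point with probability at most $\min(1,|e|/\rho_u)$, where $|e|$ is its length. Apply \eqref{e:down}, and then \eqref{e:sums} over dyadic values of $\rho_u$. The expected number of such edges is at most
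\[
\La\sum_{u\in G_0}w_u^\be\rho_u^{1-\be}\le\La\big(n^{2-\be}+h^\be r^{1-\be}\big)=\La\big(n^{2-\be}+\psi h/a\big)=o(\psi).
\]
Some choice of the shifts therefore lowers the cost by at least $\vol_{G'}(A)^2/(32M)-o(\psi)$. The new cost is at least $\Phi(G')$, and the claim follows.
\end{proof}

From now on $D$ is fixed, and $\La$ may depend on it.

\subsection{The contribution of the hubs}\label{sec:hubs}

For a hub $v$, define
\[
f_v(z):=\frac{(2\la w_v)^\be}{\be-1}z^{1-\be}+\frac{\kappa_n}nz^2,\qquad
z_v:=\Big(\frac{(2\la w_v)^\be n}{2\kappa_n}\Big)^{1/(1+\be)}.
\]
The first term of $f_v(z)$ equals $\int_{|x|>z/2}(\la w_v/|x|)^\be dx$. The function $f_v$ is minimized at $z_v$, and $f_v''\ge2\kappa_n/n$. Hence
\begin{equation}\label{e:f}
f_v(z_v)=\frac{\be+1}{\be-1}\cdot\frac{(\vt z_v)^2}{4M},\qquad f_v(z)\ge f_v(z_v)+\frac{\kappa_n}n(z-z_v)^2.
\end{equation}
Note that $\ell/\La\le z_v\le\La\ell$ and $f_v(z_v)\le\La\psi$.

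\begin{proposition}\label{p:hubs}
Whp the following hold, with $v$ ranging over the hubs.

$(i)$ $\big|\Phi(G)-\Phi(G_0)-\sum_vf_v(z_v)\big|\le\ep\psi$.

$(ii)$ If $\cost(\cA)\le\Phi(G)+o(\psi)$, then, uniformly in $A\in\cA$,
\[
\vol(A)=\vt\max_{v\in A}z_v+o(\ell),
\]
where an empty maximum is zero. Moreover, $\min(z_v,z_{v'})=o(\ell)$ uniformly over distinct hubs $v,v'$ in the same part.
\end{proposition}

\begin{proof}
We work on $\cR$, so there are at most $\La$ hubs. Whp their mutual distances exceed $n/W$. Let $B_v^*\subset B_v$ be the arcs centred at $x_v$ with lengths $z_v$ and $4\ell W$. The arcs $B_v$ are then disjoint.

The hubs are independent of $G_0$. For a fixed arc $B$ of length $r\ge1$ we have $\E S(B,G_0)\le\La r$. By \eqref{e:product}, the expected number of edges of $G_0$ leaving $B$ is at most $\La r^{2-\be}$. Markov's inequality shows that whp, for every hub $v$,
\begin{equation}\label{e:atHub}
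S(B_v,G_0)\le n^{o(1)}\ell,\qquad\text{at most $n^{o(1)}\ell^{2-\be}\le\ep\psi$ edges of $G_0$ leave $B_v$ or $B_v^*$.}
\end{equation}

Given the hubs, the number of neighbours of $v$ in $G_0\setminus B_v^*$ is Poisson. We bound its mean using Lemma \ref{l:coord}. The distances up to $\ell W$ contribute at most $(1+\ep)\int_{|x|>z_v/2}(\la w_v/|x|)^\be dx$, and the larger distances contribute at most $Cw_v^\be(\ell W)^{1-\be}\le\ep\psi$. By Chebyshev's inequality, whp every hub satisfies
\begin{equation}\label{e:hubout}
\#\{\text{neighbours of $v$ in $G$ outside $B_v^*$}\}\le\frac{(2\la w_v)^\be}{\be-1}z_v^{1-\be}+\ep\psi.
\end{equation}

\medskip\noindent\underline{\emph{Upper bound}}.
Take a partition attaining $\Phi(G_0)$. Let $\cC$ be the giant component of $G$, and make each set $\cC\cap B_v^*$ a new part. All other vertices stay in their old parts. Every newly cut edge is counted in \eqref{e:atHub} or \eqref{e:hubout}. By Lemma \ref{l:giant}, the new part at $v$ pays tax at most $\kappa_nz_v^2/n+\ep\psi$.

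The old parts gain volume only through the edges in \eqref{e:hubout}, so they gain at most $\La\psi$ in total. Their volumes were $o(\ell)$ by Proposition \ref{p:bulk} $(ii)$. Their tax thus increases by at most $\La\psi\ell/n\le\ep\psi$, and
\begin{equation}\label{e:up}
\Phi(G)\le\Phi(G_0)+\sum_vf_v(z_v)+\ep\psi.
\end{equation}

\medskip\noindent\underline{\emph{Lower bound near one hub}}.
Let $\cA$ be any partition of $G$, and let $A_v$ be the part containing $v$. Put $V_v:=\vol(A_v\cap B_v)$, and let $T_v$ count the cut edges with both endpoints in $B_v$. We claim that
\begin{equation}\label{e:local}
T_v+\frac{V_v^2}{4M}\ge f_v(z_v)+\frac{(V_v-\vt z_v)^2}{16M}-\ep\psi.
\end{equation}
If $T_v>W\psi$, this follows from $(V_v-\vt z_v)^2\le V_v^2+\vt^2z_v^2$. So suppose that $T_v\le W\psi$.

Choose a level whose cells have length $y\asymp(n/\ell)^{3-\be}$. Since $(3-\be)(\be-1)<1<3-\be$,
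\begin{equation}\label{e:y}
n^c\,n/\ell\le y\le n^{-c}a,\qquad y^{\be-1}\le n^{-c}\,n/\ell.
\end{equation}
Apply Lemma \ref{l:coarse} to the union $B'$ of the cells that come within distance $\ell W$ of $x_v$. Let $Z$ be the union of the cells labelled $A_v$. The misplaced vertices have total score at most $\La y^{\be-1}W\psi\le\ep\ell$. By \eqref{e:R2}, $V_v\ge(\vt-\ep)|Z|-\ep\ell$. We can therefore find $\hat z$ with
\[
\hat z\ge\max(|Z|,2\ell/W),\qquad\hat z=(1+\ep)V_v/\vt+\ep\ell.
\]

Take $x_v$ as the origin, and put $k_v(x):=(\la w_v/\max(|x|,\ell/W))^\be$. In a cell of $B'$ with centre $x$, consider the vertices with
\[
(1+n^{-c})\frac{\max(|x|,\ell/W)}{\la w_v}\le w\le y^{1/\be},
\]
where $c$ is small. They are neighbours of $v$ by Lemma \ref{l:coord}. Since $k_v=n^{o(1)}\ell/n$ on $B'$, \eqref{e:y} shows that $yk_v(x)$ is at least a positive power of $n$. By \eqref{e:R1}, there are at least $(1-\ep)yk_v(x)$ such vertices. They lie in layers with $2^{i\be}\ge n^{-o(1)}n/\ell$. By Lemma \ref{l:coarse} $(ii)$ and \eqref{e:y}, the number of misplaced ones in all of $B'$ is at most $n^{o(1)}(\ell/n)y^{\be-1}W\psi\le\ep\psi$.

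Each of the remaining ones that lies outside $Z$ is joined to $v$ by a cut edge. Also, $\int_{\R\setminus B'}k_v\le\ep\psi$, and $k_v$ is non-increasing in $|x|$. Hence
\[
T_v\ge(1-\ep)\int_{\R\setminus Z}k_v-\ep\psi\ge(1-\ep)\frac{(2\la w_v)^\be}{\be-1}\hat z^{1-\be}-\ep\psi.
\]
In addition, $V_v^2/(4M)\ge(1-\ep)\kappa_n\hat z^2/n-\ep\psi$. Adding these bounds and using \eqref{e:f},
\[
T_v+\frac{V_v^2}{4M}\ge(1-\ep)f_v(\hat z)-\ep\psi\ge f_v(z_v)+\frac{\kappa_n}{2n}(\hat z-z_v)^2-\ep\psi.
\]
Finally, $(\hat z-z_v)^2\ge\frac12(V_v/\vt-z_v)^2-\ep\ell^2$, which proves \eqref{e:local}.

\medskip\noindent\underline{\emph{Combining the hubs}}.
Let $U:=\bigcup_vB_v$ and $G_1:=G_0-U$. Remove the arcs $B_v$ one at a time, applying Lemma \ref{l:remove} with $\rho=a$. By \eqref{e:atHub}, its hypotheses hold and
\[
\Phi(G_0)-\Phi(G_1)\le n^{o(1)}\big(\ell a^{1-\be}+\ell a/n\big)=n^{o(1)}\ell a/n\le\ep\psi.
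\]
For $A\in\cA$, put $U_A:=\vol(A\cap U)$ and $V_A:=\max_{v\in A}V_v$. Since $U_A\ge\sum_{v\in A}V_v$,
\[
U_A^2-\sum_{v\in A}V_v^2\ge U_A(U_A-V_A)\ge(U_A-V_A)^2.
\]
Also, $\vol(A)^2\ge\vol_{G_1}(A\setminus U)^2+U_A^2$. Let $\cA_1$ be the restriction of $\cA$ to $G_1$. Summing \eqref{e:local} over the hubs gives
\begin{align}
\cost(\cA)\ge{}&\Phi(G_0)+\sum_vf_v(z_v)-\ep\psi+\big(\cost_{G_1}(\cA_1)-\Phi(G_1)\big)\label{e:master}\\
&+\frac1{16M}\sum_v(V_v-\vt z_v)^2+\frac1{4M}\sum_A(U_A-V_A)^2.\notag
\end{align}
The last three terms are non-negative, so \eqref{e:master} and \eqref{e:up} prove $(i)$.

Under the hypothesis of $(ii)$, each of these three terms is $o(\psi)$. For the first, Proposition \ref{p:bulk} $(ii)$ gives $\vol_{G_1}(A\setminus U)=o(\ell)$. At most $\La\psi=o(\ell)$ edges leave $U$, by \eqref{e:atHub} and \eqref{e:hubout}, so $\vol(A\setminus U)=o(\ell)$ as well. The other two terms give $V_v=\vt z_v+o(\ell)$ and $U_A=V_A+o(\ell)$. This proves the formula for $\vol(A)$. If $v\ne v'$ both lie in $A$, then $\min(V_v,V_{v'})\le U_A-V_A=o(\ell)$, which proves the last assertion.
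\end{proof}

\subsection{Point process convergence and proof of Theorem \ref{t:fluct}}\label{sec:proof2}

For a hub $v$, put $Y_v:=(w_v/a)^{\be/p}$. From the definitions of $z_v$ and $\kappa_n$,
\[
\frac{\vt z_v}{2M}=\tilde\sigma_nY_v^{1/2},\qquad\frac{f_v(z_v)}M=\frac{\be+1}{\be-1}\tilde\sigma_n^2Y_v,
\]
where $\tilde\sigma_n$ is deterministic and $\tilde\sigma_n\sim\sigma_n\asymp\ell/n$.

By Lemma \ref{l:coord}, the $Y_v$ form a Poisson process with intensity $(1+o(1))\mathsf m_p$, uniformly on an interval that increases to $(0,\infty)$. Fix $\delta>0$. The points above $\delta$ converge in distribution to those of $(Y_i)$, and the expectation of their sum converges because $p>1$. The sum of the points below $\delta$ has variance at most $C\delta^{2-p}$. Letting $n\to\infty$ and then $\delta\downarrow0$, we obtain
\begin{equation}\label{e:pp}
\Big(\sum_vY_v-\E\sum_vY_v,\ (Y_{(i)})_{i\ge1}\Big)\Rightarrow\big(S_p,(Y_i)_{i\ge1}\big),
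\end{equation}
where $Y_{(1)}\ge Y_{(2)}\ge\cdots$ are the ordered $Y_v$.

By \eqref{e:goal}, whp $\Phi(G)\le\La a$. Since $\La a^2/n=o(\psi)$, \eqref{e:transfer} shows that whp $M(1-q^*)=\Phi(G)+o(\psi)$ and every optimal partition has cost $\Phi(G)+o(\psi)$. Define
\begin{equation}\label{e:qn}
q_n:=1-\frac1M\Big(\E\Phi(G_0)+\E\sum_vf_v(z_v)\Big).
\end{equation}
As $\psi/M\asymp\sigma_n^2$, Propositions \ref{p:bulk} $(i)$ and \ref{p:hubs} $(i)$ give
\[
q_n-q^*=\frac{\be+1}{\be-1}\tilde\sigma_n^2\Big(\sum_vY_v-\E\sum_vY_v\Big)+o_\P(\sigma_n^2).
\]

The limit points $Y_i$ are positive and distinct. For each fixed $i$, Proposition \ref{p:hubs} $(ii)$ therefore shows that whp the $i$ heaviest hubs lie in $A_1,\dots,A_i$, in this order, and that
\[
s(A_i)=\tilde\sigma_nY_{(i)}^{1/2}+o_\P(\sigma_n).
\]
The theorem now follows from \eqref{e:pp}.\qed

\section{Appendix}

\subsection{Basic properties of the graph}

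The first lemma is a version of the standard approximation in \cite{FM}. Recall that all weights in $G$ are at most $a\log n$.

\begin{lemma}\label{l:coord}
The vertices of $G$ form a Poisson process with intensity $(1+O(n^{-c}))\be w^{-\be-1}dx\,dw$. Let two vertices have weights $w,w'$ and be at distance $x$.

$(i)$ They are adjacent if $x\le\la ww'/2$, and non-adjacent if $x>2\la ww'$.

$(ii)$ Suppose $x\le\ell W^2$. They are adjacent if $x\le(1-n^{-c})\la ww'$, and non-adjacent if $x>(1+n^{-c})\la ww'$.
\end{lemma}

\begin{proof}
The intensity follows from \eqref{e:density}. By the hyperbolic law of cosines, points with radii $r,r'$ and relative angle $2\pi x/n$ are adjacent exactly when
\[
\sin^2(\pi x/n)\le\frac{\cosh R_n-\cosh(r-r')}{2\sinh r\sinh r'}=\big(1+O(n^{-c})\big)(\nu ww'/n)^2.
\]
The estimate holds because $r$, $r'$ and $R_n-|r-r'|$ all exceed $c\log n$. Now use $2t/\pi\le\sin t\le t$ on $[0,\pi/2]$ for $(i)$, and $\sin t=t(1+O(t^2))$ for $(ii)$.
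\end{proof}

Let $\zeta'$ be an independent copy of $\zeta$. On the event $\max(\zeta,\zeta')\le w$, the product $\zeta\zeta'$ has density at most $\be^2t^{-\be-1}\log_+(w^2/t)$, with equality for $t\ge w$. Therefore
\begin{equation}\label{e:product}
\P\big(\la\zeta\zeta'\ge x,\ \max(\zeta,\zeta')\le w\big)\le\be(\la/x)^\be\log_+(\la w^2/x).
\end{equation}
The two sides are asymptotically equivalent when $x\ge\la w$ and $w^2/x\to\infty$.

\medskip\noindent\emph{Cells and scores.}
Divide the circle repeatedly into four equal arcs. Number the levels so that the cells of level $j$ have length $y_j\in(\la4^j/16,\la4^j/4]$. Write $V_I$ for the set of layer-$j$ vertices in a level-$j$ cell $I$. Lemma \ref{l:coord} $(i)$ has two consequences.
\begin{itemize}
\item Vertices of weight at least $2^j$ in equal or neighbouring cells of level $j$ are adjacent.
\item If $I'$ is the parent of $I$, then every vertex of $V_I$ is adjacent to every vertex of $V_{I'}$.
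\end{itemize}

Call a vertex \emph{low} if its weight is less than $2W$. Suppose that a low vertex $u$ is joined to layer $j_0$ by a path of low vertices staying within distance $W^3$ of $x_u$. Then $\xi(u)$ is the number of its low neighbours. In all other cases, $\xi(u):=0$. Put $\vt:=n^{-1}\E\sum_u\xi(u)$.

\medskip\noindent\emph{The regularity event.}
Let $\cR$ be the event that the following two statements hold. First, for every arc and every interval of weights, the number $N$ of vertices in their product satisfies
\begin{equation}\label{e:R1}
|N-\E N|\le(\log n)^2\big(\sqrt{\E N}+1\big).
\end{equation}
Second, every arc $I$ of length $z\ge n/\ell$ satisfies
\begin{equation}\label{e:R2}
\Big|\sum_{u\in I}\xi(u)-\vt z\Big|\le z/W.
\end{equation}

\begin{lemma}
For every $K$, $\P(\cR^c)=O(n^{-K})$.
\end{lemma}

\begin{proof}
For \eqref{e:R1}, apply Bernstein's inequality to the polynomially many boxes whose corners lie on a grid of mesh about $n^{-2}$. Sandwich an arbitrary box between two of these.

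For \eqref{e:R2}, divide the circle into equal blocks of length between $3W^3$ and $6W^3$. The total score of a block depends only on the points within distance $W^3$ of it, and it is at most the square of their number. The blocks can be split into three families, each with independent totals. By the Marcinkiewicz--Zygmund inequality, the score of a union of consecutive blocks with length $z$ has $2k$th central moment at most $C_kz^kW^{12k}$. As $z\ge n^c$ and $k$ is arbitrary, Markov's inequality and a union bound handle all these unions. Sandwiching handles general arcs.
\end{proof}

On $\cR$, every count in \eqref{e:R1} is at most $\La(\E N+1)$. In particular, a vertex of weight $w$ has at most $\La(w2^{j(1-\be)}+1)$ neighbours in layer $j$. Summing over layers gives, for all $s>0$,
\begin{equation}\label{e:deg}
\deg u\le\La w_u,\qquad\#\{u'\sim u:w_{u'}\ge s\}\le\La(w_us^{1-\be}+1).
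\end{equation}
In the same way, for an arc $I$ of length $r$ and $1\le s'\le s$,
\begin{equation}\label{e:sums}
\sum_{u\in I,\ w_u\le s}w_u^\be\le\La(r+s^\be),\qquad\sum_{u\in I,\ s'\le w_u\le s}w_u\le\La\big(r(s')^{1-\be}+s\big).
\end{equation}
If $2^j\le w_u$, then $w_u2^{j(1-\be)}\ge1$, and an edge from $u$ to layer $j$ has length at most $4\la w_u2^j$. Using $\min(1,t)\le t^{\be-1}$, we get for every $\rho>0$
\begin{equation}\label{e:down}
\sum_{u'\sim u,\ w_{u'}\le w_u}\min\big(1,|x_u-x_{u'}|/\rho\big)\le\La w_u^\be\rho^{1-\be}.
\end{equation}
Finally, let $j_1$ be the least integer with $2^{j_1(2-\be)}\ge(\log n)^5$. By \eqref{e:R1},
\begin{equation}\label{e:occ}
|V_I|\asymp2^{j(2-\be)}\quad\text{for all cells $I$ of level $j\ge j_1$ with $y_j\le a$.}
\end{equation}

\subsection{The giant component}

\begin{lemma}\label{l:giant}
We have $\vt\to\theta\bar d$. On $\cR$, the following holds for $2W\le s\le a\log n$. The graph $G_{\le s}$ has a component $\cC_s$ that contains every vertex of positive score, and all its other components have volume at most $\La$. Every arc $I$ of length $z\ge\max(sW,n/\ell)$ satisfies
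\[
\big|\vol_{G_{\le s}}(\cC_s\cap I)-\vt z\big|\le\ep z.
\]
\end{lemma}

\begin{proof}
We use a crossing property, as in \cite{FM}. Suppose an edge between two vertices of weight below $2^j$, where $j\le j_0$, passes over a vertex of layer $j$. By Lemma \ref{l:coord} $(ii)$, that vertex is adjacent to the nearer endpoint of the edge.

Work on $\cR$. By \eqref{e:occ}, all vertices of weight at least $2^{j_1}$ lie in one component $\cC_s$. Consider a component of the graph induced by the low vertices. Call it an \emph{island} if all its weights are below $2^{j_1}$. By the crossing property, an island lies between two consecutive vertices of layer $j_1$. By \eqref{e:occ} and \eqref{e:deg}, its extent and its volume are at most $\La$.

Now let $u$ be a low vertex outside the islands. Follow a low path from $u$ until it first reaches weight at least $2^{j_1}$ or passes over a vertex of layer $j_1$. By the crossing property, we arrive at a low vertex of weight at least $2^{j_1}$ within distance $\La W$ of $u$. From there, climb through parent cells to layer $j_0$. This shows that $\xi(u)$ equals the number of low neighbours of $u$.

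The difference $\vol_{G_{\le s}}(\cC_s\cap I)-\sum_{u\in I}\xi(u)$ is therefore non-negative. It comes only from edges incident to non-low vertices, and from islands adjacent to non-low vertices. All the non-low vertices concerned lie within distance $CsW\le Cz$ of $I$. By \eqref{e:deg} and \eqref{e:sums}, the difference is at most $\La(zW^{1-\be}+s)\le\ep z$. Now apply \eqref{e:R2}.

It remains to find the limit of $\vt$. By the Mecke formula, $\vt=(1+o(1))\E\xi(o)$, where $o$ is an added vertex at position $0$ with a typical weight. Fix $j$. Let $D_j$ be the event that the low component of $o$ is not contained in the box $\{|x|\le\la4^j,\ w<2^j\}$. Let $E_j$ be the event that, for all $j\le i\le j_0$, every level-$i$ cell $I$ within distance $C4^i$ of $o$ has $V_I\ne\emptyset$. Then
\[
\P(E_j^c)\le C\sum_{i\ge j}\exp\big(-c2^{i(2-\be)}\big),
\]
which tends to $0$ as $j\to\infty$, uniformly in $n$.

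Off $D_j$ we have $\xi(o)=0$. On $D_j\cap E_j$, run the path argument above with $j$ in place of $j_1$. It reaches a vertex of some layer $i\ge j$ within distance $C4^i$ of $o$, and from there it climbs to layer $j_0$. So if $o$ is low, $\xi(o)$ equals its number of low neighbours.

By Lemma \ref{l:coord}, this number and $\one_{D_j}$ converge jointly in distribution to their counterparts in $\mathcal H$. The degrees of $o$ are uniformly integrable, being dominated by a mixed Poisson variable with parameter $C\zeta$. In $\mathcal H$, the events $D_j$ decrease to the event that the component of $o$ is infinite. Letting $n\to\infty$ and then $j\to\infty$ gives $\vt\to\theta\bar d$.
\end{proof}

\subsection{Proof of Lemma \ref{l:remove}}\label{sec:premove}

The first inequality is the monotonicity of $\Phi$. For the second, let $B^+$ be the $r$-neighbourhood of $B$. Cover $B$ by the intervals of a grid with mesh $\rho$ and a uniform offset. There are at most $3r/\rho$ of them, and they lie in $B^+$. Start from a partition attaining $\Phi(G'-U)$, and make the vertices of $G'$ in each of these intervals a new part.

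Let $T$ count the edges of $G'$ that leave a new part. Such an edge has an endpoint in $B^+$, and an edge $e$ is counted with probability at most $\min(1,|e|/\rho)$. We bound $\E T$ by considering three kinds of edges.

First, take the edges whose heavier endpoint is within distance $2r$ of $B$. By \eqref{e:down}, they contribute at most $\La S\rho^{1-\be}$.

Every other edge has its heavier endpoint $u$ at some distance $x>2r$ from $B$. Its lighter endpoint lies in $B^+$ and has weight at least $x/(4\la w_u)$. For the second kind, suppose this weight is at most $r^{1/\be}$. By \eqref{e:R1}, there are at most $\La r(w_u/x)^\be$ such edges for each $u$. Their total number is at most $\La Sr^{1-\be}$.

Third, at most $\La$ vertices in $B^+$ have weight $w>r^{1/\be}$. By \eqref{e:deg}, each has at most $\La(w^\be r^{1-\be}+1)$ neighbours at distance $r$ or more. Those in $G'$ satisfy $w^\be\le S$, so these edges also number at most $\La Sr^{1-\be}$.

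Since $\rho\le r$, some offset has $T\le\La S\rho^{1-\be}$. For this offset, the cut increases by at most $T$. The old parts gain total volume at most $T$, so their tax increases by at most $2T\vol(G)/(4M)\le\La T$. All weights of $G'$ in $B^+$ are at most $S^{1/\be}\le\rho$. By \eqref{e:deg} and \eqref{e:sums}, each new part has volume at most $\La\rho$. The new parts therefore pay total tax at most $\La r\rho/n$.\qed

\subsection{Proof of Lemma \ref{l:coarse}}\label{sec:pcoarse}

For each cell $I$ of level $j\in[j_0,J]$, choose a uniform \emph{representative} in $V_I$, independently. Label each level-$J$ cell with the part containing its representative.

We join each vertex $u$ under consideration to the representative of its level-$J$ cell by a random path. The path first \emph{enters} at the representative of some cell. It then \emph{climbs} through the representatives of the ancestors of that cell. If $u$ is misplaced, its path contains one of the $T$ cut edges. It thus suffices to bound the expected load on each edge.

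By \eqref{e:occ}, a given edge between $V_I$ and $V_{I'}$, where $I$ has level $j$ and parent $I'$, joins the two representatives with probability at most
\begin{equation}\label{e:climb}
C4^{-j(2-\be)}.
\end{equation}

\medskip\noindent\underline{\emph{Scores}}.
Let the path of $u$ carry load $\xi(u)$. If $\xi(u)>0$, follow the path in the definition of $\xi$ to layer $j_0$. Then move through neighbouring level-$j_0$ cells to the representative of the cell of $u$. This entry stays within distance $2W^3$ of $u$, so the entries put load at most $\La W^3\le y^{\be-1}$ on any edge.

By \eqref{e:deg} and \eqref{e:sums}, a cell of level $j\ge j_0$ has total score at most $\La4^j$. By \eqref{e:climb}, the expected load from climbing is at most $\La4^{j(\be-1)}\le\La y^{\be-1}$ on each edge.

\medskip\noindent\underline{\emph{Layers $i\le J$}}.
Each vertex of layer $i$ carries unit load and enters directly at the representative of its level-$i$ cell. The expected entry load on an edge is at most $C2^{-i(2-\be)}\le C2^{-i\be}y^{\be-1}$.

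A cell of level $j\ge i$ contains at most $\La4^j2^{-i\be}$ vertices of layer $i$. By \eqref{e:climb}, the expected load from climbing is at most $\La2^{-i\be}y^{\be-1}$ on each edge.

\medskip\noindent\underline{\emph{Layers $i>J$ with $2^{i\be}\le y$}}.
Put $i':=2J-i$. Then $2^{i'}\ge cy^{1-1/\be}$, so $i'\ge j_0$. A vertex $u$ of layer $i$ is adjacent to every vertex of layer $i'$ in its level-$J$ cell. Let $u$ independently choose a uniform level-$i'$ cell inside its level-$J$ cell, and enter at the representative of the chosen cell. It uses a given edge for this with probability at most
\[
C4^{i'-J}2^{-i'(2-\be)}\le C2^{-i\be}y^{\be-1}.
\]
A level-$J$ cell contains at most $\La y2^{-i\be}$ vertices of layer $i$. Hence the expected number of paths that climb from a given cell of level $j\ge i'$ is at most $\La4^j2^{-i\be}$. By \eqref{e:climb}, the expected load from climbing is again at most $\La2^{-i\be}y^{\be-1}$ on each edge.

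\medskip
Multiplying these loads by $T$ shows that $(i)$ and each instance of $(ii)$ hold in expectation. There are $O(\log n)$ of these statements. By Markov's inequality, some choice of representatives satisfies them all, with $\La$ increased by a factor $O(\log n)$.\qed

\end{document}
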